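\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newenvironment{proof}{\noindent {\sc Proof:}}{\hfill$\Box$ \vspace{2ex}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\begin{center} {\bf Shuffles with cuts and periodic orbits on the circle} \end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Fulman used the Whitehouse module to determine the cycle structure of a riffle shuffle followed by a cut. A short, self-contained bijective proof of his theorem is given. A shuffle with a cut is viewed as an increasing map $F$ of the integers, and the equation $x_{F(i)}=kx_i$ turns $F$ into a multiset of periodic orbits of multiplication by $k$ on the circle. A question of Fulman on the equidistribution of the major index in conjugacy classes is also answered.
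\end{abstract}

\section{Introduction}

The standard model of riffle shuffling is the Gilbert--Shannon--Reeds $k$-shuffle, analyzed by Bayer and Diaconis \cite{BD}. A deck of $n$ cards is split into $k$ consecutive packets with multinomially distributed sizes, and all interleavings which keep each packet in order are then equally likely. Diaconis, McGrath and Pitman \cite{DMP} found the law of the cycle type, using a bijection of Gessel and Reutenauer \cite{GR}. For a prime power $k=q$ it is the law of the factorization type of a random monic polynomial of degree $n$ over $\mathbb{F}_q$. Fulman \cite[Theorem 8]{F1} discovered that adding a uniform cut to the shuffle corresponds to requiring that the polynomial have a nonzero constant term, and he gave the generating function for every $k$.

Fulman's proof is representation theoretic. It combines Whitehouse's theorem on lifts of the Eulerian representations \cite{W} (see \cite{ER} for a topological treatment), Garsia's expansion of the Eulerian idempotents \cite{Ga}, and a character formula of Hanlon \cite{H} which is itself equivalent to the theorem of \cite{DMP}. Fulman pointed out that there ought to be a combinatorial proof. Zakeri \cite{Z} later posed the problem of finding a purely combinatorial approach to the equivalent enumeration of a conjugacy class by cyclic descents. The present paper gives such a proof. None of the results just mentioned is used. The only tools are a stars and bars count, M\"obius inversion, and the fact that a contraction has a unique fixed point.

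The closest earlier work is that of Petersen and Zakeri \cite{PZ}. They counted the periodic orbits of $y \mapsto ky$ on $\R/\Z$ which realize a given $n$-cycle, by means of the stationary vector of a Markov chain, and Zakeri \cite{Z} deduced the case of Fulman's theorem concerning the class of $n$-cycles. The use of this circle map is thus theirs. Two other ideas below have precedents. Our fixed point step is a discrete form of the classical semiconjugacy from a degree $k$ circle map to $y \mapsto ky$ (compare \cite{Sh}). It is also a relative of the Brauer complex \cite[Section 3.8]{C}, which Carter used to prove the analogous theorem for affine shuffles \cite{F2}. Our rule for breaking ties between repeated orbits is that of \cite{GR}. What we add is the use of increasing maps of $\Z$. These treat all cycle types at once, and counting them in two ways gives the two sides of the theorem.

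Section \ref{cuts} shows that these maps, counted modulo $kn$, are the shuffles with cuts. Section \ref{orbits} shows that, counted modulo $(k-1)n$, they are the multisets of periodic orbits, each appearing $n$ times, and deduces Fulman's theorem. Section \ref{classes}, which is independent of the others, proves an equidistribution statement left open in \cite{F1}.

The following notation is used throughout. Fix an integer $k \geq 2$. We identify $\{1,\ldots,n\}$ with $\Z/n\Z$, compose permutations from right to left, and let $\zeta$ be the rotation $i \mapsto i+1$. A position $i \in \{1,\ldots,n\}$ is a cyclic descent of $w \in S_n$ if $w(i)>w(i+1)$, where $w(n+1)=w(1)$. The number of cyclic descents is $cd(w)$, and the number of $i$-cycles is $n_i(w)$. Finally, with $\mu$ the M\"obius function, put
\[ L(w)=\binom{n+k-cd(w)-1}{n-1}, \qquad N_i=\frac{1}{i}\sum_{d|i}\mu(d)\,(k^{i/d}-1). \]
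By M\"obius inversion, the $N_i$ are the unique numbers satisfying
\begin{equation} \label{mob} \sum_{d|i} d\,N_d=k^i-1 \qquad (i \geq 1). \end{equation}

\section{Shuffles with cuts} \label{cuts}

This section encodes a shuffle and a cut by one increasing map of the integers.

Record a $k$-shuffle by the permutation $g$ taking the old position of each card to its new position. Number the packets $0,\ldots,k-1$ from the top, and let $p_j$ be the packet of the card which lands in position $j$. By the definition of the shuffle, all $k^n$ words $p_1 \cdots p_n$ are equally likely. Since packets stay in order, $g(1),\ldots,g(n)$ is obtained by sorting the numbers $j+np_j$ into increasing order and reducing them mod $n$.

A cut is $\zeta^t$, with $t$ uniform on $\{0,\ldots,n-1\}$ and independent of $g$. The permutations $\zeta^t g$ and $g\zeta^t$ are conjugate, so the cycle type is the same whether the cut comes after the shuffle or before it. We work with $g\zeta^t$. Up to inversion, its law is the measure studied in \cite{F1}; see \cite{F3} concerning the order of the two operations.

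Define a {\it lift} of $w \in S_n$ to be a strictly increasing map $F:\Z \to \Z$ such that
\[ F(i+n)=F(i)+kn \quad \mbox{and} \quad F(i) \equiv w(i) \pmod n \qquad (i \in \Z). \]
Adding a multiple of $n$ to a lift of $w$ gives another lift of $w$. To count lifts {\it modulo $hn$} is to count them with $F$ and $F+hn$ identified.

The second part of Lemma \ref{count} is Theorem 2 of \cite{F1}, and is reproved here for completeness.

\begin{lemma} \label{count} Let $w \in S_n$.
\begin{enumerate}
\item For each integer $h \geq 1$, there are $hL(w)$ lifts of $w$ modulo $hn$.
\item The chance that $g\zeta^t=w$ is $L(w)/(nk^{n-1})$.
\end{enumerate}
\end{lemma}

\begin{proof} Write $F(i)=w(i)+nb_i$ for $1 \leq i \leq n+1$. The conditions for a lift say that the $n$ integers $b_{i+1}-b_i$ are nonnegative, are positive at the cyclic descents of $w$, and sum to $k$. By stars and bars they can be chosen in $L(w)$ ways. There are $h$ choices for $b_1$ mod $h$, which proves the first assertion.

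For the second assertion, extend the sorted list $G(1)<\cdots<G(n)$ of the numbers $j+np_j$ by the rule $G(i+n)=G(i)+kn$. This identifies the $k^n$ words with the lifts $G$ (of all permutations) whose values at $1,\ldots,n$ lie in $[1,kn]$, that is, with the lifts satisfying $G(0) \leq 0<G(1)$. An arbitrary lift $F$ has the form $F(i)=G(i+t)$ for exactly one such $G$ and one $t \in \Z$, since $t$ is determined by $F(-t) \leq 0<F(1-t)$. This $F$ is a lift of $g\zeta^t$, and adding $kn$ to $F$ keeps $G$ and adds $n$ to $t$. So the $nk^n$ equally likely pairs $(G,t)$ with $0 \leq t<n$ represent each lift modulo $kn$ once. By the first assertion, $kL(w)$ of them give $w$. \end{proof}

\section{Periodic orbits} \label{orbits}

This section matches lifts with periodic orbits of the map $T(y)=ky$ on $\R/\Z$, and then reads off the cycle structure.

The map $T^i$ has $k^i-1$ fixed points, so by (\ref{mob}) there are $N_i$ periodic orbits of size $i$. Call a finite multiset $M$ of points of $\R/\Z$ {\it invariant} if $T(M)=M$, counting multiplicities. Then $T$ maps the finite support of $M$ onto itself, so it permutes the support and preserves multiplicities. Hence the invariant multisets are just the unions of periodic orbits, with repetition allowed. Say that $M$ has {\it type} $(m_1,m_2,\ldots)$ if it consists of $m_i$ orbits of size $i$ for each $i$.

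A {\it listing} of an invariant multiset $M$ of size $n$ is a weakly increasing real sequence $x=(x_i)_{i \in \Z}$ such that $x_{i+n}=x_i+1$ and $x_1,\ldots,x_n$ reduce mod $1$ to $M$. In other words, $x$ lists in order, with multiplicity, the real numbers lying over $M$. The listings of $M$ are the index shifts of any one of them. These shifts are distinct, and the shift by $n$ adds $1$ to every term. Thus {\it $M$ has exactly $n$ listings when $x$ and $x+1$ are identified.}

Theorem \ref{bij} is the main step.

\begin{theorem} \label{bij} The equations
\begin{equation} \label{key} x_{F(i)}=kx_i \qquad (i \in \Z) \end{equation}
define a bijection between lifts $F$ of permutations $w \in S_n$ and listings $x$ of invariant multisets $M$ of size $n$. The cycle type of $w$ is the type of $M$. If $F$ corresponds to $x$, then $F+(k-1)n$ corresponds to $x+1$.
\end{theorem}

\begin{proof} Suppose that $F$ is given. The weakly increasing sequences with $x_{i+n}=x_i+1$ form a nonempty closed subset of $\R^n$, with coordinates $x_1,\ldots,x_n$. The map $(x_i) \mapsto (x_{F(i)}/k)$ sends this set into itself and divides distances in the maximum norm by $k$. So it has a unique fixed point $x$, and this is the unique solution of (\ref{key}) in the set. Since $kx_i \equiv x_{w(i)} \pmod 1$, the multiset listed by $x$ is invariant.

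Conversely, suppose that $x$ is given. For each value $y$ of $x$, let $B(y)=\{i: x_i=y\}$. This is a block of consecutive integers, and its size is the multiplicity of $y$ mod $1$ in $M$. By invariance, $B(y)$ and $B(ky)$ have the same size. Equation (\ref{key}) says that $F$ maps $B(y)$ into $B(ky)$, so a strictly increasing solution $F$ must send the $r$th element of $B(y)$ to the $r$th element of $B(ky)$. Define $F$ by this rule. It is strictly increasing because $y \mapsto ky$ is, and $F(i+n)=F(i)+kn$ because $B(y+1)=B(y)+n$.

Now label the $r$th element of $B(y)$ by the pair $(y \bmod 1,\,r)$. Two integers have the same label exactly when they are congruent mod $n$, and $F$ acts on labels by
\[ (y,r) \mapsto (T(y),r). \]
Therefore $F$ is a lift of a permutation, and this permutation has one $i$-cycle for each copy of an orbit of size $i$ in $M$.

Finally, (\ref{key}) gives $x_{F(i)+(k-1)n}+1=x_{F(i)}+k=k(x_i+1)$, which is the last assertion. \end{proof}

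For example, let $k=2$, $n=5$ and $(x_1,\ldots,x_5)=(0,\frac13,\frac13,\frac23,\frac23)$, so that $M$ consists of a fixed point and two copies of an orbit of size $2$. Then $F(1),\ldots,F(5)$ are $1,4,5,7,8$, and $w=(1)(2\ 4)(3\ 5)$.

Fulman's theorem now follows by counting. (The index $n$ in his statement of the generating function is our $n-1$.)

\begin{theorem} {\rm (\cite{F1})} \label{main} Let $\sum_i im_i=n \geq 1$. The chance that a $k$-shuffle of $n$ cards followed by a cut has $m_i$ $i$-cycles for all $i$ is
\begin{equation} \label{prob} \frac{1}{(k-1)k^{n-1}} \prod_{i \geq 1} \binom{N_i+m_i-1}{m_i}. \end{equation}
In terms of generating functions,
\begin{eqnarray*}
&& 1+\sum_{n \geq 2} \sum_{w \in S_n} \frac{1}{nk^n} \binom{n+k-cd(w)-1}{n-1} \prod_i a_i^{n_i(w)} \\
&=& 1-\frac{1}{k-1}-\frac{a_1}{k}+\frac{1}{k-1} \prod_{i \geq 1} \left(1-\frac{a_i}{k^i}\right)^{-N_i}.
\end{eqnarray*}
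If $k=q$ is a prime power, then {\rm (\ref{prob})} is also the chance that a uniformly chosen monic polynomial of degree $n$ over $\mathbb{F}_q$ with nonzero constant term has $m_i$ irreducible factors of degree $i$ for all $i$.
\end{theorem}

\begin{proof} Count, modulo $(k-1)n$, the lifts of the permutations of cycle type $(m_1,m_2,\ldots)$. By part 1 of Lemma \ref{count}, each such $w$ has $(k-1)L(w)$ of them. By Theorem \ref{bij}, there are $n$ of them for each invariant multiset of that type. Such a multiset is a choice, for each $i$, of $m_i$ of the $N_i$ orbits of size $i$ with repetition allowed. Hence
\begin{equation} \label{double} (k-1) \sum_{w \ \mathrm{of \ type} \ (m_1,m_2,\ldots)} L(w) \;=\; n \prod_{i \geq 1} \binom{N_i+m_i-1}{m_i}. \end{equation}
Dividing by $n(k-1)k^{n-1}$ and using part 2 of Lemma \ref{count} gives (\ref{prob}).

Next multiply (\ref{double}) by $\prod_i a_i^{m_i}/(n(k-1)k^n)$ and sum over all types with $n \geq 2$. The right side becomes $\frac{1}{k-1}\prod_i(1-a_i/k^i)^{-N_i}$ without its terms for $n=0$ and $n=1$, which are $1/(k-1)$ and $a_1/k$. This is the generating function identity. Its coefficients are rational functions of $k$, so it also holds with $k$ an indeterminate.

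Lastly let $k=q$. Grouping the $q^i-1$ nonzero elements of $\mathbb{F}_{q^i}$ by minimal polynomial shows that the numbers of monic irreducibles with nonzero constant term satisfy (\ref{mob}). So there are $N_i$ of degree $i$. By unique factorization, the product in (\ref{prob}) counts the polynomials of the given factorization type, out of $(q-1)q^{n-1}$ in all. \end{proof}

{\bf Remark:} Theorem \ref{bij} also yields the theorem of \cite{DMP}. The shuffles without a cut are the lifts with $F(0) \leq 0<F(1)$. By the block rule, $F(i)-i$ has the same sign as $x_i$, so these lifts correspond to the listings with $x_0 \leq 0 \leq x_1$. A multiset containing the point $0$ exactly $m$ times has $m+1$ such listings. In effect the fixed point $0$ comes in two kinds, and $N_1=k-1$ is replaced by $k$. This extra fixed point plays the role of the irreducible polynomial $z$.

\section{Conjugacy classes} \label{classes}

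This section proves Statement 1 of \cite{F1}, which is raised again in Problem 3 of \cite{F2}. We know of no earlier proof. The symmetry involved is conjugation by $\zeta$, which in Section \ref{orbits} corresponds to shifting the index of a listing. Let $maj(w)$ be the sum of the $i<n$ with $w(i)>w(i+1)$.

\begin{prop} Let $C$ be a conjugacy class of $S_n$, let $c$ be an integer, and let $t$ be a divisor of $n$ which is prime to $c-1$. Then $maj$ is equidistributed mod $t$ on $\{w \in C: cd(w)=c\}$.
\end{prop}

\begin{proof} We may assume that $n \geq 2$. Modulo $n$, the major index is the sum of the cyclic descents. Passing from $w$ to $v=w\zeta$ moves each of the $c$ cyclic descents back one step. Passing from $v$ to $\zeta^{-1}v$ turns the value $1$, in position $j$ say, into $n$ and lowers the other values by $1$. This moves the cyclic descent at $j-1$ to $j$ and leaves the others in place. Hence $w \mapsto \zeta^{-1}w\zeta$ permutes the given set and adds $1-c$ to $maj$ mod $n$. Since $1-c$ generates $\Z/t\Z$, all residues mod $t$ occur equally often. \end{proof}

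\end{document}
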